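\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\def\eps{\varepsilon}
\def\reals{\mathbb{R}}
\def\cost{\operatorname{cost}}

\title{The Complexity of Geometric Matching\\ under Translations and Rigid Motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ and $B$ be weighted point sets, and let it cost $\|a-b\|_p^q$ to ship a unit of mass from $a$ to $b$, for positive integers $p$ and $q$. The alignment problem asks for the translation, or rigid motion, of $A$ that minimizes the transportation cost to $B$.

We classify the problem for translations in the plane. It is polynomial for $(p,q)=(1,1)$ and $(2,2)$, and NP-hard for every other pair, including the earth mover's distance. With unit weights, every other pair still has no algorithm running in time $L^{o(\log L)}$ on inputs of length $L$, assuming the exponential time hypothesis. The lower bounds hold for approximation with a logarithmic dependence on the error, so they are not caused by irrational optima. For least-squares matching under rigid motions we locate the threshold in the dimension: the problem is polynomial in the plane, and the same lower bounds hold in $\reals^3$.
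\end{abstract}

\section{Introduction}

Let $A$ and $B$ be finite sets of rational points in $\reals^d$. Each point $x$ has a positive integer weight $\mu(x)$, and $\mu(A)=\mu(B)$. A \emph{transportation map} is a function $\tau\colon A\times B\to\reals_{\ge0}$ under which each $a$ ships $\mu(a)$ units and each $b$ receives $\mu(b)$ units. For fixed positive integers $p$ and $q$, put
\[
\cost(A,B)=\min_\tau\sum_{a,b}\tau(a,b)\,\|a-b\|_p^q .
\]
The minimum is attained by an integral map. With unit weights this is \emph{geometric matching}, and with general weights it is \emph{transportation}. In the \emph{partial} versions, $\mu(A)\le\mu(B)$ and each $b$ receives at most $\mu(b)$ units. The case $(p,q)=(2,1)$ is the \emph{earth mover's distance}, and $(2,2)$ is the \emph{least-squares} cost.

When the two sets represent shapes, their relative position is unknown. The \emph{alignment problem} is to minimize $\cost(\rho(A),B)$ over all translations $\rho$, or over all rigid motions $\rho$. The optimum may be irrational. We therefore include a rational $\eps>0$ in the input and ask only for the optimal value within a factor $1+\eps$. All numbers are written in binary, and $L$ denotes the length of the input. Polynomial time thus means polynomial in $\log\eps^{-1}$.

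\paragraph{Related work.}
For point sets in fixed position, fast geometric algorithms go back to Vaidya~\cite{V89}. Agarwal, Chang, and Xiao~\cite{ACX19} treat partial matching and transportation in the plane for the family of costs above. The present paper asks what happens to these problems once $A$ may move.

Cohen and Guibas~\cite{CG99} introduced the earth mover's distance under transformations and gave a method that finds local optima. Approximation schemes for translations, with running time polynomial in $\eps^{-1}$, are due to Cabello et al.~\cite{CGKR08} and Agarwal et al.~\cite{AKK18}. For $(p,q)=(1,1)$, Eppstein et al.~\cite{EKSS15} gave an exact polynomial algorithm. Bringmann et al.~\cite{BSWW24} proved a nearly quadratic conditional lower bound on the line, and an $n^{\Omega(d)}$ bound when the dimension is part of the input. Least-squares matching under rigid motions, also called the Wasserstein--Procrustes problem, is usually attacked by heuristics~\cite{GJB19}. We know of no earlier superpolynomial lower bound for any of these problems in a fixed dimension.

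The natural exact method lists all matchings that are optimal for some placement. For partial least-squares matching, Rote~\cite{R10} showed that polynomially many appear along a line of translations. The bound of Ben-Avraham et al.~\cite{BHJ18} for the whole plane is exponential in $|A|$.

Our reductions build on two classical constructions in parametric optimization. Zadeh~\cite{Z73} gave flow networks whose cost function has exponentially many pieces, and Disser and Skutella~\cite{DS19} encoded an NP-hard problem in networks of this kind. Carstensen~\cite{C83} showed that a parametric shortest path can change $n^{\Omega(\log n)}$ times; see Mulmuley and Shah~\cite{MS01}, and Gajjar and Radhakrishnan~\cite{GR19} for planar graphs. Minimizing a quadratic with one negative eigenvalue over a general polytope is NP-hard~\cite{PV91}.

\paragraph{Our results.}
The main theorem covers every pair $(p,q)$. We abbreviate the exponential time hypothesis as ETH.

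\begin{theorem}\label{thm:trans}
Let $(p,q)\notin\{(1,1),(2,2)\}$, and consider alignment under translations in the plane.
\begin{enumerate}[(i)]\itemsep=0pt
\item The transportation problem is NP-hard.
\item The matching problem has no $L^{o(\log L)}$-time algorithm unless ETH fails, and no polynomial-time algorithm unless $\mathrm{FPT}=\mathrm{W}[1]$.
\item For infinitely many $n$ there are two $n$-point sets such that any family containing an optimal matching for every translation has $n^{\Omega(\log n)}$ members.
\end{enumerate}
\end{theorem}

The two excluded pairs are well known to be easy. For $(2,2)$ the best translation aligns the centroids. For $(1,1)$ each coordinate of the best translation can be taken to be a difference of input coordinates, which leaves polynomially many candidates.

The proof has two steps. Section~\ref{sec:circ} shows that it is hard to minimize a linear function minus the square of another over the circulations of a planar network. Section~\ref{sec:trans} draws such a network with points, so that optimizing the translation produces the negative square. The same drawing shows that the least-squares exception disappears for partial transportation.

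\begin{theorem}\label{thm:partial}
For $(p,q)=(2,2)$, partial transportation under translations in the plane is NP-hard.
\end{theorem}

Section~\ref{sec:rigid} turns to rigid motions. The next theorem holds whether or not reflections are allowed.

\begin{theorem}\label{thm:rigid}
Let $(p,q)=(2,2)$, and consider alignment under rigid motions.
\begin{enumerate}[(i)]\itemsep=0pt
\item In the plane, an optimal matching between two $n$-point sets can be found exactly by solving $O(n^2)$ matching problems in fixed position, and hence in polynomial time.
\item In $\reals^3$, statements (i) and (ii) of Theorem~\ref{thm:trans} hold.
\end{enumerate}
\end{theorem}

Part (i) rests on a winding argument showing that at most $n(n-1)$ matchings are needed during a full rotation. To our knowledge the question of this count is due to Rote.

All our hard instances use long coordinates and a tiny $\eps$, so they are consistent with the approximation schemes above. Two questions remain open. We do not know whether the unit-weight problems are NP-hard or solvable in quasi-polynomial time. We also do not settle partial least-squares matching under translations with unit weights.

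\section{Concave circulations in planar networks}\label{sec:circ}

In this section we prove hardness for the problem from which all our reductions start. A \emph{network} is a simple planar digraph in which each vertex meets at most four arcs. Each arc $e$ has a positive integer capacity $u_e$, a rational \emph{cost} $w_e$, and a rational \emph{slope} $y_e$. For a flow $f$, let
\[
W(f)=\sum_e w_ef_e,\qquad Y(f)=\sum_e y_ef_e,\qquad \Phi(f)=W(f)-\tfrac12Y(f)^2 .
\]
Let $\Phi^*$ be the minimum of $\Phi$ over integral circulations. Multiplying the slopes by $\Delta$ and the costs by $\Delta^2$ multiplies $\Phi$ by $\Delta^2$. After this section we therefore assume that costs and slopes are integers, so that $2\Phi^*$ is an integer.

\subsection{Large capacities}

\begin{lemma}\label{lem:np}
Computing $\Phi^*$ is NP-hard, even if only one arc has nonzero slope.
\end{lemma}

\begin{proof}
Take a 3-CNF formula with $n$ variables and $m$ clauses. Let $P_1,\dots,P_n$ be the first $n$ primes and $Q$ their product. An integer $x$ encodes the assignment that makes variable $i$ true exactly when $P_i$ divides $x$. Every assignment is encoded by some $x\in[0,Q]$.

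Fix a clause, and let $P$ be the product of its primes. Put $\chi(x)=1$ if $x$ violates the clause and $\chi(x)=0$ otherwise, and let
\[
\psi(x)=\tfrac12x^2+\tfrac12\bigl(\chi(x)-\chi(0)\bigr).
\]
The increment $\psi(x)-\psi(x-1)$ lies in $[x-1,x]$, so the increments are nondecreasing. We say that an acyclic network with two terminals \emph{has range $R$} if its cheapest integral flow of value $x$ costs $\psi(x)$ for $x=0,\dots,R$. The terminals will always have degree two and lie on the outer face.

For range $P$, take two directed paths on $P$ vertices, with capacity $P$ and cost zero. Join the $i$th vertex of the first path to the $i$th vertex of the second by an arc of capacity one and cost $\psi(i)-\psi(i-1)$. The terminals are the start of the first path and the end of the second.

We double the range as Zadeh does~\cite{Z73}. Suppose that a network with terminals $s,t$ has range $R$, a multiple of $P$. Add new terminals $s',t'$, arcs $s's$ and $tt'$ of cost zero, and arcs $s't$ and $st'$ of cost $R$, all of capacity $R$. These four arcs form a cycle drawn around the old network.

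Suppose a flow of value $x\le 2R$ sends $x'$ units through the old network. Then the two expensive arcs carry $x-x'$ units in total, and the two free arcs carry $x+x'$. Hence $x'\le\min\{x,2R-x\}$, and equality is attainable. The cost $\psi(x')+R(x-x')$ is nonincreasing in $x'$. The minimum is therefore $\psi(x)$ if $x\le R$, and $\psi(2R-x)+2R(x-R)$ otherwise. The latter also equals $\psi(x)$, because $\chi(2R-x)=\chi(x)$. So the new network has range $2R$.

For each clause, double until the range is at least $Q$. Put the $m$ networks in series and divide their costs by $m$. Add a \emph{return arc} from the last terminal to the first, with capacity $Q$, cost zero, and slope one. All other slopes are zero. The result is a network of polynomial size, and
\[
\Phi^*=\frac1{2m}\min_{0\le x\le Q}\ \sum_{\text{clauses}}\bigl(\chi(x)-\chi(0)\bigr).
\]
This value determines whether the formula is satisfiable.
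\end{proof}

\subsection{Unit capacities}

A \emph{binary constraint problem} has $k\ge2$ variables $r_1,\dots,r_k$ with values in $\{0,\dots,\nu-1\}$, where $\nu\ge2$, and a list of allowed values of $(r_i,r_j)$ for each $i<j$. We build a network in which one path encodes all $k$ values many times over, and the square in $\Phi$ forces the copies to agree.

\paragraph{Gadgets and walks.}
A \emph{gadget} is a sequence of \emph{steps}. Step $j$ has a direction $\pm1$, a slope $y_j\ge0$, and a cost function $w_j$. A \emph{walk} starts at an integer height and takes or skips each step in turn. Skipping changes nothing. Taking step $j$ at height $h$ adds $w_j(h)$ to $W$, adds $y_j$ to $Y$, and adds the direction to the height. As before, $\Phi=W-Y^2/2$.

Put $H=(\nu^2-1)(3^k-1)$. We consider only walks whose heights stay in $[-H,H]$. Define
\[
\eps_0=1,\qquad \eps_\ell=\frac{\eps_{\ell-1}^2}{300H},\qquad T(r_1,\dots,r_\ell)=\sum_{i\le\ell}\eps_ir_i .
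\]
Since $(\nu-1)\sum_{i>\ell}\eps_i\le\eps_\ell/2$, we have $0\le T\le1$, and distinct vectors of length $\ell$ have $T$-values at least $\eps_\ell/2$ apart. If $(\bar W,\bar Y)$ is the average of pairs $(W_i,Y_i)$, then
\begin{equation}\label{eq:avg}
\bar W-\tfrac12\bar Y^2=\operatorname{average}_i\bigl(W_i-\tfrac12Y_i^2\bigr)+\tfrac12\operatorname{variance}_i(Y_i).
\end{equation}

The three-copy recursion below follows the parametric shortest path constructions~\cite{C83,MS01,GR19}. The additional feature is that the distinguished walks lie exactly on one parabola, and their final heights can be used to test constraints.

\begin{lemma}\label{lem:gadget}
For $0\le\ell\le k$ and $\sigma\in\{\pm1\}^\ell$, there is a gadget $G(\sigma)$ with $(\nu-1)(3^\ell-1)/2$ steps whose slopes sum to $(\nu-1)\sum_{1\le i\le\ell}\eps_i\le1$. For each $r\in\{0,\dots,\nu-1\}^\ell$ it has a set of steps $S(r)$ such that the following hold for every starting height.
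\begin{enumerate}[(i)]\itemsep=0pt
\item The walk taking exactly $S(r)$, called \emph{canonical}, has $Y=T(r)$ and $\Phi=0$, and changes the height by $\sigma\cdot r$.
\item Every other walk has $\Phi\ge\eps_\ell^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\ell=0$ take the empty gadget. For $\sigma=(\sigma',\sigma_\ell)$, concatenate
\[
G(\sigma'),\quad G(-\sigma'),\quad \text{$\nu-1$ new steps},\quad G(\sigma').
\]
The $i$th new step has direction $\sigma_\ell$, slope $\eps_\ell$, and cost $\eps_\ell^2(i-\frac12)$. In the three copies, divide all slopes and costs by three. Then, for a step whose slope was $y_j$ before the division, subtract $\sigma_\ell\eps_\ell y_jh$ from its cost in the first copy, and add $\sigma_\ell\eps_\ell y_jh$ to its cost in the third. Call these the \emph{height terms}. Let $S(r',r_\ell)$ consist of $S(r')$ in all three copies and the first $r_\ell$ new steps.

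Consider a walk that takes $z$ new steps. Suppose first that it is canonical for the same $r'$ in all three copies. The height changes of the first two copies cancel. The walk therefore repeats in the third copy its moves of the first, at heights larger by $\sigma_\ell z$. The height terms sum to $\eps_\ell zT(r')$, and $Y=T(r')+\eps_\ell z$. Thus
\[
\Phi=\eps_\ell^2\Bigl(\sum_{i\text{ taken}}(i-\tfrac12)-\tfrac12z^2\Bigr).
\]
This is zero if the first $z$ new steps are taken, and at least $\eps_\ell^2$ otherwise. The total height change is $\sigma'\cdot r'+\sigma_\ell z$.

In the remaining case, apply (\ref{eq:avg}) to the three copies with their original costs and slopes. If some copy is not canonical, the average is at least $\eps_{\ell-1}^2/3$. Otherwise two of the $Y_i$ differ by at least $\eps_{\ell-1}/2$, and half the variance is at least $\eps_{\ell-1}^2/48$. The height terms lower $\Phi$ by at most $2H\eps_\ell$. The new steps have nonnegative cost and raise $Y^2/2$ by at most $z\eps_\ell\le H\eps_\ell$, since $Y\le1$. Hence
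\[
\Phi\ge\eps_{\ell-1}^2/48-3H\eps_\ell\ge\eps_{\ell-1}^2/100\ge\eps_\ell^2 . \qedhere
\]
\end{proof}

\paragraph{Testing the constraints.}
Concatenate $G(1,\dots,1)$ with the gadget whose signs are all $-1$ except for $\sigma_i=1$. A walk that is canonical for $r$ in both gains height $2r_i$. Now take $\nu$ such pairs for $i$ and one pair for $j$. This gives a \emph{strip} of exactly $H$ steps, in which the walk for $r$ goes from height $0$ to height $2(\nu r_i+r_j)$. The final height determines $(r_i,r_j)$.

\begin{lemma}\label{lem:eth}
From a binary constraint problem one can construct, in time $2^{O(k)}\nu^{O(1)}$, a unit-capacity network whose value $\Phi^*$ determines whether the problem is satisfiable. Consequently, for unit-capacity networks of bit length $L$, computing $\Phi^*$ in time $L^{o(\log L)}$ contradicts ETH, and computing it in polynomial time implies $\mathrm{FPT}=\mathrm{W}[1]$.
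\end{lemma}

\begin{proof}
Make one strip for each pair $i<j$. Divide all slopes and costs by the total number of copies of level-$k$ gadgets.

Represent a strip by a grid with columns $0,\dots,H$ and rows $-H,\dots,H$. Skipping a step is a horizontal arc of zero cost and slope. Taking it is a diagonal arc with the step's cost and slope. All diagonals between two consecutive columns are parallel, so the grid is planar. Add a penalty of one to both arcs entering row $h$ of the last column, unless $h$ encodes an allowed pair. Then join the vertices of the last column by an upward path, and join its top to row $0$ of the first column of the next strip. These extra arcs have zero cost and slope. The result is an acyclic network.

Integral unit flows from the start of the first strip to the end of the last are paths, and they correspond to walks through all strips. By (\ref{eq:avg}) and Lemma~\ref{lem:gadget}, every path has $\Phi\ge0$. Equality holds exactly when the path is canonical for one common $r$ in every gadget and pays no penalty, that is, when $r$ is a solution.

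Let $\Pi_0$ be the path that skips every step. Its arcs have slope zero. Reverse them and negate their costs. This turns paths bijectively into circulations and lowers $\Phi$ by the known constant $W(\Pi_0)$. The network has $O(k^2H^2)$ arcs, and its numbers have $O(2^k\log H)$ bits.

Finding a $k$-clique is a binary constraint problem, which gives the statement about $\mathrm{W}[1]$. Under ETH, 3-coloring $n$-vertex graphs has no $2^{o(n)}$-time algorithm~\cite{IPZ01}. Split the vertices into $k=\lceil\sqrt n\rceil$ groups of size at most $k$, and let each variable range over the colorings of one group, so that $\nu=3^k$. The network has length $L=2^{O(\sqrt n)}$, and then $L^{o(\log L)}=2^{o(n)}$.
\end{proof}

\section{Alignment under translations}\label{sec:trans}

We now reduce the computation of $\Phi^*$ to alignment. Section~\ref{ss:wires} turns circulations into transportation maps. Sections~\ref{ss:tune} and~\ref{ss:analysis} prove Theorem~\ref{thm:trans}, and Section~\ref{ss:partial} proves Theorem~\ref{thm:partial}. We write $|\cdot|$ for the Euclidean norm.

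\subsection{From circulations to transportation maps}\label{ss:wires}

A planar graph of maximum degree four can be drawn, in polynomial time, on an integer grid of polynomial size so that its edges are internally disjoint grid paths~\cite{V81,TT89}. Take such a drawing of the network and enlarge it by a factor of ten. On each arc, choose one enlarged grid edge and replace its middle two units by the other three sides of a $2\times3$ rectangle. These detours meet neither each other nor the rest of the drawing. We call the resulting path for arc $e$ its \emph{wire}. Every wire has a bend, has segments parallel to both axes, and has three consecutive unit segments in each of two opposite directions.

Let $a_0,\dots,a_\lambda$ be the grid points along the wire of $e$, from tail to head, where $\lambda=\lambda_e$. Let $b_i$ be the midpoint of $a_{i-1}a_i$. Put the points $a_i$ in $A$ and the points $b_i$ in $B$. All interior points of the wire get weight $u_e$. A vertex of the network gets the total capacity of its incoming arcs as its weight; points of weight zero are discarded. We call $b_i$ \emph{adjacent} to $a_{i-1}$ and $a_i$.

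\begin{lemma}\label{lem:wires}
The integral transportation maps that use only adjacent pairs correspond to the integral circulations. In the map $\tau_f$ for circulation $f$, each $b_i$ on the wire of $e$ receives $f_e$ from $a_{i-1}$ and $u_e-f_e$ from $a_i$.
\end{lemma}

\begin{proof}
The weights of the interior points $a_i$ force all $b_i$ on a wire to receive the same amount $f_e$ from their predecessors. At a vertex, the weight constraint reads $\sum_{\rm out}f_e+\sum_{\rm in}(u_e-f_e)=\sum_{\rm in}u_e$, which is flow conservation.
\end{proof}

Adjacency and the maps $\tau_f$ keep their meaning when points are later moved. Put
\[
\Lambda=2+\sum_eu_e(\lambda_e+|w_e|+|y_e|).
\]
The notation $O^*(\cdot)$ hides a factor $\Lambda^C$, where $C$ depends only on $p$ and $q$. The letter $K$ denotes a constant chosen after, and much larger than, all such exponents.

\subsection{Encoding costs and slopes}\label{ss:tune}

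Fix $(p,q)\notin\{(1,1),(2,2)\}$. Apply the map $(x_1,x_2)\mapsto2(x_1+x_2,\,x_1-x_2)$ to the drawing. Now $d_i=a_i-b_i=b_i-a_{i-1}$ belongs to $\{\pm1\}^2$. Every nonadjacent pair differs by a vector with odd coordinates, at least one of absolute value three or more.

We normalize the cost to $c(x)=\bigl((|x_1|^p+|x_2|^p)/2\bigr)^{q/p}$. This function is convex and even in each coordinate. It is smooth near each $d\in\{\pm1\}^2$, where, writing $d=(d^1,d^2)$,
\[
c(d)=1,\qquad \nabla c(d)=\tfrac q2d,\qquad
\nabla^2c(d)=\begin{pmatrix}\alpha&\beta d^1d^2\\ \beta d^1d^2&\alpha\end{pmatrix},
\]
with $\alpha=q(p+q-2)/4\ge\frac14$ and $\beta=q(q-p)/4$.

Let $m_0=\sum_eu_e\lambda_e$ be the mass on the wires. Let $M=K_0m_0^3$, where $K_0$ is a large integer depending only on $p$ and $q$. Put
\[
m=4(m_0+M),\qquad \kappa=\alpha m,\qquad s=\Lambda^{-K}.
\]
When $A$ is translated by $t=(t_1,t_2)$, each unit of flow on $e$ changes the cost of $\tau_f$ by
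\[
g_e(t)=\sum_{i=1}^{\lambda}\bigl(c(a_{i-1}+t-b_i)-c(a_i+t-b_i)\bigr).
\]

\begin{lemma}\label{lem:tune}
In polynomial time one can move interior points of the wires by $O^*(\sqrt s)$ so that, for every $e$ and all $|t|\le2\Lambda s$,
\[
g_e(t)=-\tfrac q2(a_\lambda-a_0)\cdot t+sy_et_1+s^2w_e/\kappa+O^*(s^{5/2}).
\]
\end{lemma}

\begin{proof}
Let $D_d(x)=c(d+x)-c(d-x)=q\,d\cdot x+O(|x|^3)$. Before any move, the $i$th term of $g_e$ is $D_{d_i}(-t)$. These terms sum to $-\frac q2(a_\lambda-a_0)\cdot t+O^*(s^3)$. Moving $b_i$ by $\eta$ turns the $i$th term into $D_{d_i}(\eta-t)$. We first create the term $sy_et_1$.

Suppose $p\ne q$, so that $\beta\ne0$. Take a bend $a_i$ and move it by $\eta=(0,h)$. Its two terms in $g_e$ are $c(-d_{i+1}+t+\eta)-c(d_i+t+\eta)$. The vectors $d_i$ and $d_{i+1}$ are perpendicular, so the two Hessians differ only in the sign of their off-diagonal entries. The move therefore changes $g_e$ by
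\[
-\tfrac q2(d_i+d_{i+1})\cdot\eta-2\beta d_i^1d_i^2\,ht_1+O\bigl((|h|+|t|)^3\bigr).
\]
Choose $h=O^*(s)$ so that the second term is $sy_et_1$. Denote the first term, a rational constant of size $O^*(s)$, by $\xi$.

Suppose instead that $p=q\ge3$. With $\zeta=p(p-1)(p-2)/2>0$,
\[
D_d(x)=q\,d\cdot x+\tfrac\zeta3(d^1x_1^3+d^2x_2^3)+O(|x|^5).
\]
Take two segments of the detour with the same direction $d$, chosen so that $d^1y_e\le0$. Move their midpoints by $(h,0)$ and $(-h,0)$. This changes $g_e$ by $-2\zeta d^1h^2t_1+O\bigl((|h|+|t|)^5\bigr)$. Choose a rational $h$ such that $2\zeta h^2$ is within $s^2$ of $s|y_e|$. The change is then $sy_et_1+O^*(s^{5/2})$. Put $\xi=0$.

In either case, take a segment none of whose points has moved, and move its midpoint $b_j$ by $h'd_j$, where $2qh'=s^2w_e/\kappa-\xi$. This adds $2qh'+O^*(s^3)$ to $g_e$, as required.
\end{proof}

\paragraph{Anchors.}
An \emph{anchor} with displacement $x$ consists of a point $b\in B$ and the point $b+x\in A$, both of the same weight. For every $b_i$ on every wire, take the displacement $x=a_i-b_i$ after the moves. Add three anchors of weight $u_e$, with displacements $(-x_1,x_2)$, $(x_1,-x_2)$, and $-x$. Also add four \emph{heavy} anchors of weight $M$, one for each displacement in $\{\pm1\}^2$. The total weight of each set is now $m$.

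Place the anchors at distance at least $C_1m$ from one another and from the drawing, for a large constant $C_1$. Extend each $\tau_f$ by shipping within every anchor. This completes the instance.

\subsection{Analysis}\label{ss:analysis}

Let $J_f(t)$ be the cost of $\tau_f$ at translation $t$, and let $J_0$ refer to the zero circulation. Note that $J_0(0)=m+O^*(\sqrt s)$.

\begin{lemma}\label{lem:pin}
If an integral map costs at most $m+\frac14$ at some translation $t$, then it is $\tau_f$ for some circulation $f$.
\end{lemma}

\begin{proof}
The displacements of $\tau_0$ are symmetric about the origin, so $A$ and $B$ have the same centroid. Jensen's inequality gives $c(t)\le2$, hence $|t|=O(1)$. A single unit shipped between an anchor and any point outside it would therefore cost more than $m+\frac14$. So every anchor ships within itself.

The heavy anchors cost $M\sum_dc(d+t)$. The sum is convex in $t$, and at $t=0$ it has value $4$, gradient zero, and Hessian $4\alpha I$. Since $|t|=O(1)$, the sum is $4+\Omega(|t|^2)$. It follows that $M|t|^2=O(m_0)$, that is, $|t|=O\bigl(1/(\sqrt{K_0}\,m_0)\bigr)$.

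The function $c^{1/q}$ is a norm. It equals $1$ on $\{\pm1\}^2$ and is at least $2$ on the original displacements of nonadjacent pairs. For large $K_0$ and $K$, each of the $4m_0$ units outside the heavy anchors thus costs at least $1-1/(16m_0)$. A unit on a nonadjacent pair of the drawing costs at least $2-1/(16m_0)$. One such unit would bring the total to at least $m+\frac34$. Lemma~\ref{lem:wires} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:value}
The optimal value of the instance is $J_0(0)+s^2\Phi^*/\kappa+O^*(s^{5/2})$.
\end{lemma}

\begin{proof}
The anchors make $J_0$ even in each coordinate of $t$. Its gradient and mixed second derivative therefore vanish at $0$, and its pure second derivatives there are $\kappa+O^*(\sqrt s)$. We have $J_f=J_0+\sum_ef_eg_e$. The first term in Lemma~\ref{lem:tune} sums to zero over a circulation. Completing the square gives, for $|t|\le2\Lambda s$,
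\begin{equation}\label{eq:J}
J_f(t)=J_0(0)+\frac{s^2}{\kappa}\Phi(f)+\frac\kappa2|t-t_f|^2+O^*(s^{5/2}),
\qquad t_f=\Bigl(-\frac{sY(f)}{\kappa},\,0\Bigr).
\end{equation}
Since $|t_f|\le\Lambda s$, the value of $J_f$ everywhere on the circle $|t|=2\Lambda s$ exceeds $J_f(t_f)$. By convexity the minimum of $J_f$ lies inside this circle, where (\ref{eq:J}) applies. Lemma~\ref{lem:pin} shows that no other map needs to be considered.
\end{proof}

\paragraph{Putting it together.}
The instance has polynomial bit length. The numbers $J_0(0)$ and $2^{q/p}$, the normalizing factor, can be evaluated to polynomially many bits in polynomial time. The optimum is at most $m+1$, so an answer with $\eps=s^3$ determines the integer $2\Phi^*$ by Lemma~\ref{lem:value}. With Lemma~\ref{lem:np} this proves Theorem~\ref{thm:trans}(i).

For unit capacities, all weights are polynomial in the number of arcs. Replace a point of weight $\mu$ by $\mu$ distinct points within distance $s^4$ of it. Optimal translations remain bounded by Jensen's inequality, and at such translations every cost changes by $O^*(s^4)$. Lemma~\ref{lem:eth} now gives part (ii).

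For part (iii), use the network of Lemma~\ref{lem:eth} with all pairs allowed and $k=\lceil\log_2\nu\rceil$. The number of points is $n=\nu^{O(1)}$. Exactly $\nu^k$ circulations have $\Phi=0$, they have distinct integer values of $Y$, and all others have $\Phi\ge\frac12$. Let $f$ be one of these $\nu^k$ circulations. By (\ref{eq:J}) and Lemma~\ref{lem:pin}, at translation $t_f$ the map $\tau_f$ beats every other integral map by at least $s^2/(4\kappa)$. This margin survives the splitting of points, so $\nu^k=n^{\Omega(\log n)}$ different matchings are needed. \qed

\subsection{Partial least-squares transportation}\label{ss:partial}

We prove Theorem~\ref{thm:partial}. Take the network of Lemma~\ref{lem:np}, whose return arc has capacity $Q$ and slope $y$, and its drawing from Section~\ref{ss:wires}. The cost is now $|a-b|^2$.

On the return wire, delete an interior point $a_i$ at which the wire is straight. Move $b_i$ and $b_{i+1}$ by $\frac1{10}$ in the same direction, perpendicular to the wire. Call these two points \emph{outlets}, and let $v=b_i-b_{i+1}$, a unit vector. Far from the drawing, add a common point of $A$ and $B$ with weight $M=\Lambda^K$. Let $\kappa=\mu(A)$. Finally, on each wire, slide one midpoint other than an outlet toward its successor by an amount $h_e=O^*(1/M)$ specified below.

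Consider an optimal translation $t$ and an optimal integral map. The optimum is $O^*(1)$, and at least $M/2$ units stay at the far point, so $|t|=O^*(M^{-1/2})$. Up to errors $O^*(M^{-1/2})$, a unit from the drawing costs $\frac14$ if it goes to an adjacent midpoint other than an outlet, $\frac14+\frac1{100}$ if it goes to an adjacent outlet, and at least $1$ otherwise. The other midpoints can absorb all but $Q$ of these units. An optimal map therefore fills them, uses only adjacent pairs, sends exactly $Q$ units to the outlets, and keeps all $M$ units at the far point. As in Lemma~\ref{lem:wires}, it corresponds to a circulation $f$. If $x$ is the flow on the return arc, the outlets receive $x$ and $Q-x$.

At $t=0$ this map costs a known constant plus $\sum_e2h_ef_e$. Its total displacement $\sum\tau(a,b)(a-b)$ is $v_0-xv+O^*(1/M)$, where $v_0$ is the total displacement for $f=0$ before the slides. The best translation saves the squared length of this vector divided by $\kappa$, which is
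\[
\bigl(|v_0|^2-2x\,v_0\cdot v+x^2\bigr)/\kappa+O^*(M^{-2}).
\]
Take $h_e=w_e/(\kappa y^2)$, and subtract $v_0\cdot v/\kappa$ from $h_e$ on the return arc. The optimum is then a known constant plus $2\Phi^*/(\kappa y^2)+O^*(M^{-2})$. An answer with $\eps=M^{-2}$ determines $\Phi^*$. \qed

\section{Least-squares alignment under rigid motions}\label{sec:rigid}

In this section we prove Theorem~\ref{thm:rigid}. If the centroid of $A$ is the origin, then for every map and every orthogonal matrix $R$, the best translation is the centroid of $B$. The resulting cost is a constant minus $2\sum\tau(a,b)\langle Ra,b\rangle$.

\subsection{A polynomial algorithm in the plane}

Identify the plane with $\mathbb C$. For a permutation $\sigma$, put $Z(\sigma)=\sum_i\overline{a_i}\,b_{\sigma(i)}$. After rotating $A$ by $\theta$, the best matching maximizes $\operatorname{Re}\bigl(e^{-\mathrm i\theta}Z(\sigma)\bigr)$.

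\begin{lemma}\label{lem:wind}
For $n\ge2$, the convex hull of the points $Z(\sigma)$ has at most $n(n-1)$ vertices.
\end{lemma}

\begin{proof}
A small perturbation cannot decrease the number of vertices. We may thus assume that each set consists of distinct points with no three collinear, and that the numbers $Z(\sigma)$ are distinct. The number of vertices equals the number of angles in $[0,2\pi)$ at which the optimal matching changes.

Regard a matching as a set of $n$ points $(x,y)=(e^{\mathrm i\theta}a_i,b_{\sigma(i)})$. For two of them, let $\Delta x$ and $\Delta y$ be the differences. In an optimal matching $\langle\Delta x,\Delta y\rangle\ge0$, since otherwise a swap would improve it. Define
\[
\Theta=\sum_{\text{pairs}}\arg(\Delta y/\Delta x),
\]
with each term in $[-\pi/2,\pi/2]$. Between changes, $\Theta$ decreases at rate $\binom n2$, and after a full rotation it returns to its initial value. It suffices to show that $\Theta$ jumps up by at least $\pi$ at each change.

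Assume that the change occurs at $\theta=0$. Take optimal dual variables $\gamma_j$ for the points of $B$, and let $\Gamma\subset\mathbb C^2$ be the graph of the subdifferential of the convex function $x\mapsto\max_j(\langle x,b_j\rangle-\gamma_j)$. By complementary slackness, every optimal matching lies in $\Gamma$. We use the following standard facts~\cite{M65}. Any two points of $\Gamma$ satisfy $\langle\Delta x,\Delta y\rangle\ge0$. The sections of $\Gamma$ with $x$ fixed, or with $y$ fixed, are convex. The map $(x,y)\mapsto z=x+y$ is a bijection from $\Gamma$ to the plane. Its inverse is piecewise affine, and $S=\partial x/\partial z$ is symmetric with eigenvalues in $[0,1]$.

The old and new matchings differ by disjoint alternating cycles, and we apply these one at a time. Each cycle preserves optimality at $\theta=0$. It strictly increases $\operatorname{Im}Z$, because the old matching has the least imaginary part among the optimal ones. Label one cycle so that it replaces $(a_i,b_i)$ by $(a_i,b_{i-1})$, with indices modulo $\ell\ge2$. The segments
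\[
(a_i,b_i)\to(a_i,b_{i-1})\to(a_{i-1},b_{i-1})
\]
form a closed curve in $\Gamma$. By general position, the curve is simple and avoids the other points of the matching. The same holds for its image in the $z$-plane.

Along this curve,
\[
\oint(x_1\,dy_2-x_2\,dy_1)=\sum_i\operatorname{Im}\bigl(\overline{a_i}(b_{i-1}-b_i)\bigr),
\]
which is the increase of $\operatorname{Im}Z$ and is therefore positive. By Green's theorem, the counterclockwise integral equals the integral over the enclosed region of
\[
S_{11}(1-S_{22})+S_{22}(1-S_{11})+2S_{12}^2\ \ge\ 0 .
\]
Hence the curve runs counterclockwise in the $z$-plane.

The vector $\Delta z$ lies between $\Delta x$ and $\Delta y$. We can thus write $\Theta=\Theta_1+\Theta_2$, where $\Theta_1=\sum\arg(\Delta z/\Delta x)$ and $\Theta_2=\sum\arg(\Delta y/\Delta z)$. On $\Gamma$, the sum $\Theta_1$ is continuous while the $x$-coordinates are distinct, and $\Theta_2$ is continuous while the $y$-coordinates are distinct.

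Move the $\ell$ points simultaneously along their first segments, and then along their second segments. The first phase leads from the old matching to the new one with the $x$-coordinates fixed. It increases $\Theta_1$ by the total turning angle of the differences $\Delta z$. The second phase leads back to the old matching with the $y$-coordinates fixed, and decreases $\Theta_2$ by the total turning angle in that phase. The jump of $\Theta$ therefore equals the total turning over both phases.

Over both phases, $\ell$ points advance by one position around a simple counterclockwise curve. The total turning is a multiple of $\pi$, because the product of the differences $\Delta z$ returns to itself up to sign. It is thus unchanged by an isotopy of the plane that takes the curve to a circle with the $\ell$ points equally spaced. There the moving pairs contribute $\binom\ell2\cdot2\pi/\ell=(\ell-1)\pi$. Each stationary point contributes $2\pi$ if it is enclosed and $0$ otherwise. So the jump is at least $\pi$.
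\end{proof}

The bound is attained when $A$ is collinear and $B$ is generic, since the optimal matching then sorts $B$ along a rotating direction.

To solve the alignment problem we need the largest $|Z(\sigma)|$, which occurs at a vertex of the hull. Maximizing $\operatorname{Re}(\bar\omega Z)$ for a rational $\omega$ is a least-squares matching problem between $\omega A$ and $B$. Following Eisner and Severance~\cite{ES76}, we repeatedly optimize in the outward normal direction of an unconfirmed edge of the hull found so far. The number of calls is linear in the number of vertices. Reflections are handled by a second run on the mirror image of $A$. This proves Theorem~\ref{thm:rigid}(i).

\subsection{Hardness in three dimensions}

Place the drawing of Section~\ref{ss:wires} in the plane $x_3=0$, with the centroid of $A$ at the origin. Let $D=\Lambda^K$. Add to both sets, with weight one, the six points $(jD^2,0,0)$ and $(0,jD,0)$ for $j\in\{1,2,-3\}$.

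On the wire of $e$, choose a segment $a_{i-1}a_i$ parallel to the $x_2$-axis. Give its midpoint the third coordinate $\pm y_e$, with the sign that makes $(b_i)_3(a_{i-1}-a_i)_2=y_e$. For a map $\tau$ on the drawing, let $C_{jl}=\sum\tau(a,b)\,(b)_j(a)_l$, where $(x)_j$ is the $j$th coordinate of $x$. For $\tau_f$ we have $C_{32}=Y_0+Y(f)$, with a known constant $Y_0=O^*(1)$. Now slide the same midpoint toward $a_i$ by $(w_e+Y_0y_e)/(14D^2)$. Before the slides, $C_{11}+C_{22}$ was the same for all $\tau_f$. After them,
\begin{equation}\label{eq:trace}
C_{11}+C_{22}=\text{const}-\frac{W(f)+Y_0Y(f)}{14D^2}.
\end{equation}

The optimum is $O^*(1)$, and the centroid of $B$ has norm $O^*(1)$. An optimal integral map therefore pairs only points whose norms differ by $O^*(1)$. In particular, it pairs each of the six far points with itself.

For an orthogonal matrix $R$, let $r_j$ be the distance by which $R$ moves the $j$th coordinate vector. Then $1-R_{jj}=r_j^2/2$. Moreover $|R_{21}|,|R_{31}|,|R_{12}|\le r_1$ and $|R_{32}|\le r_2$. Since $A$ lies in the plane $x_3=0$, the quantity to be maximized is a constant plus
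\[
C_{11}+C_{22}-7D^4r_1^2+O^*(r_1)-\bigl(7D^2+O^*(1)\bigr)r_2^2+R_{32}C_{32}.
\]
Its maximum over $R$ is
\[
C_{11}+C_{22}+\frac{C_{32}^2}{28D^2}+O^*(D^{-4}).
\]
The upper bound follows by maximizing over $r_1$ and $r_2$ separately. The lower bound is attained by the rotation about the $x_1$-axis with $R_{32}=C_{32}/(14D^2)$.

The sum $C_{11}+C_{22}$ equals a constant minus half the least-squares cost of $\tau$ after projection to the plane $x_3=0$. Using a nonadjacent pair lowers it by at least $\frac12-O^*(D^{-2})$ compared with any $\tau_f$, and the other terms cannot compensate. So an optimal map is some $\tau_f$. Substituting (\ref{eq:trace}) and $C_{32}=Y_0+Y(f)$ shows that the optimal cost is a known constant plus
\[
\Phi^*/(7D^2)+O^*(D^{-4}).
\]
An answer with $\eps=D^{-3}$ determines $\Phi^*$. For unit capacities all weights are at most four, and we split each weighted point into distinct points within distance $D^{-10}$ of it, which changes the optimum by $O^*(D^{-4})$. Lemmas~\ref{lem:np} and~\ref{lem:eth} complete the proof of Theorem~\ref{thm:rigid}(ii). \qed

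\end{document}
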